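\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness and convexity for free boundaries]
{Uniqueness and convexity for free boundaries with singular term\\ (optimal conditions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exterior problem $Lu=g(u)$ in $\{u>0\}\setminus K$, with $u=1$ on $K$ and $|\D u|=0$ on $\p\{u>0\}$. Here $L$ is the $p$-Laplacian or a homogeneous uniformly elliptic operator (then $p=2$), and $g$ is any positive continuous function on $(0,1]$. For a convex body $K$, a compactly supported solution exists if and only if $g$ and $(\int_0^tg)^{-1/p}$ are integrable at $0$. The solution is unique, as conjectured by Jeon and Shahgholian, and uniqueness holds for every compact star-shaped $K$. The solution is quasi-concave if $L$ is the $p$-Laplacian or is concave.

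Neither concavity nor homogeneity of the operator can be dropped from the last statement. Without concavity the free boundary is still convex in the plane, but it need not be in any higher dimension. We also disprove the conjecture of Jeon and Shahgholian on the interior problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Given a nonempty compact set $K\subset\R^n$, $n\ge2$, we look for a function $u\ge0$, with bounded positivity set $\Omega=\{u>0\}$, such that
\begin{equation}\label{eq:ext}
\begin{cases}
Lu=g(u)&\text{in }\Omega\setminus K,\\
u=1&\text{on }K,\\
|\D u|=0&\text{on }\p\Omega.
\end{cases}
\end{equation}
The operator $L$ is either $\Delta_pu=\ddiv(|\D u|^{p-2}\D u)$, $1<p<\infty$, or $F(D^2u)$. The function $g$ may be unbounded near $0$ and need not be monotone, so the usual comparison principle is not available. When $K\subset\{x_n=0\}$, there is also a half-space version:
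\begin{equation}\label{eq:half}
\begin{cases}
Lu=g(u)&\text{in }\Omega\cap\R^n_+,\\
u=\chi_K&\text{on }\{x_n=0\},\\
|\D u|=0&\text{on }\p\Omega\cap\R^n_+.
\end{cases}
\end{equation}

For convex $K$ one expects $u$ to be quasi-concave, that is, to have convex super-level sets. Results of this kind in convex rings go back to Gabriel \cite{Gab}, Lewis \cite{Lew} and Caffarelli--Spruck \cite{CafSpr}. More general equations are treated in \cite{ColSal,BLS}, and free boundary problems in \cite{GreKaw,ElHSha}.

The closest earlier work is that of Jeon and Shahgholian \cite{JS}. For convex $K$ they constructed a quasi-concave solution of \eqref{eq:ext} and of \eqref{eq:half}. They assume that $L$ is $\Delta_p$ or a concave, homogeneous, uniformly elliptic $F$ (for which we put $p=2$), and that
\begin{equation}\label{eq:JS}
c_1t^b\le g(t)\le C_1t^a\quad\text{on }(0,1),\qquad -1<a<0<b<\min\{1,p-1\}.
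\end{equation}
They conjectured that the solution is unique \cite[Conjecture 1]{JS}, and suggested that this may extend to star-shaped sets. They observed that uniqueness holds among $C^{1,\mathrm{Dini}}$ domains, so that the difficulty lies in possible singularities of $\p\Omega$. They also conjectured that the analogous problem inside a convex body has a solution with convex sub-level sets \cite[Conjecture 2]{JS}. A parabolic counterpart of \cite{JS} appeared in \cite{JS2}, and a comparison principle for singular $g$, under an assumed expansion at the free boundary, in \cite{EJS}. We know of no earlier solution of either conjecture.

In this paper we prove the first conjecture, including its star-shaped form, and disprove the second. We also replace \eqref{eq:JS} by a necessary and sufficient condition, and examine which conclusions survive when the assumptions on $F$ are removed.

\subsection{Approach and methodology}
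We compose $u$ with the inverse of the one-dimensional solution, as is done for powers in \cite{AltPhi,DeSSav}. The new function satisfies two viscosity inequalities which do not involve $g$ and which remain valid on the free boundary. Existence follows from these inequalities and an estimate of Imbert--Silvestre \cite{ImbSil}.

For uniqueness and convexity we use Lavrentiev's dilation argument, as in \cite{JS}. Instead of letting two solutions touch, we study the least distance between their level sets while it is still positive. As with Caffarelli's sup-convolutions \cite{Caf}, this provides tangent balls, and no regularity of $\p\Omega$ is needed. At positive levels we use the three-point method of \cite{Gab,Lew}, with the Hessian computation of \cite{ColSal,BLS}.

Two of our counterexamples use long convex bodies with slowly varying sections. This device was used for other equations by Wang \cite{Wang} and Zhang \cite{Zhang}.

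\subsection{Main results}
Our standing assumption on $g$ is
\begin{equation}\label{eq:g}
g:(0,1]\to(0,\infty)\text{ is continuous}.
\end{equation}
Unless stated otherwise, $L=\Delta_p$, or $p=2$ and $Lu=F(D^2u)$, where
\begin{gather}
F(0)=0,\qquad \cM^-(M-M')\le F(M)-F(M')\le\cM^+(M-M'),\label{eq:ell}\\
F(rM)=rF(M)\quad\text{for }r>0.\label{eq:hom}
\end{gather}
Here $\cM^\pm$ are the Pucci operators with constants $0<\la\le\Lambda$. Equations are understood weakly for $\Delta_p$, and in the viscosity sense for $F$.

Put $D=\R^n\setminus K$ for \eqref{eq:ext} and $D=\R^n_+$ for \eqref{eq:half}. A \emph{solution} is a function $u:\R^n\to[0,1]$ with the following properties.
\begin{itemize}
\item $u=1$ on $K$, the set $\Omega=\{u>0\}$ is bounded, and $Lu=g(u)$ in $\Omega\cap D$.
\item $u$ is differentiable, with $\D u=0$, at each point of $\p\Omega\cap D$.
\item For \eqref{eq:ext}, $u$ is continuous. For \eqref{eq:half}, $u$ is continuous off $K$, vanishes on $\{x_n\le0\}\setminus K$, and has limit $1$ from $\R^n_+$ at each point of the relative interior $K^{\mathrm o}$ of $K$.
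\end{itemize}

Let $\tA$ be the class of $(n-1)$-dimensional compact convex subsets of $\{x_n=0\}$. Let $\cS$ be the class of compact sets which are star-shaped with respect to all points of some $(n-1)$-dimensional disc. It contains $\tA$ and all convex bodies, so the next two theorems cover the three problems of \cite{JS}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:g}, and let $G(t)=\int_0^tg$.
\begin{enumerate}[\rm(i)]
\item For $K\in\cS$, problem \eqref{eq:ext} has a solution if and only if
\begin{equation}\label{eq:G}
\int_0^1g(t)\,dt<\infty\qquad\text{and}\qquad\int_0^1\frac{dt}{G(t)^{1/p}}<\infty.
\end{equation}
\item For every compact star-shaped $K$, it has at most one solution.
\item If $K\in\cS$ is convex, and $L=\Delta_p$ or $F$ is concave, then the solution is quasi-concave.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:half}
Assume \eqref{eq:g} and let $K\in\tA$. Problem \eqref{eq:half} has a solution if and only if \eqref{eq:G} holds. The solution is unique, and it is quasi-concave if $L=\Delta_p$ or $F$ is concave.
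\end{theorem}

For $g=t^a$, condition \eqref{eq:G} reads $-1<a<p-1$. It also admits $t^{-1}\log^{-\alpha}(e/t)$ with $\alpha>1$ and $t^{p-1}\log^\alpha(e/t)$ with $\alpha>p$, and it imposes no pointwise bound on $g$. For nondecreasing $g$, the second integral is the classical threshold between the strong maximum principle and compact support \cite{Vaz,PucSer}.

In the plane, convexity of the free boundary does not require concavity of $F$.

\begin{theorem}\label{thm:plane}
Let $n=2$, let $K$ be compact and convex, and assume \eqref{eq:g}--\eqref{eq:hom}. If $u$ solves \eqref{eq:ext}, then $\Omega$ is convex.
\end{theorem}

The restrictions in Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:plane} cannot be removed.

\begin{theorem}\label{thm:sharp}
In each of the following cases there are a convex body $K\subset\R^n$ and an operator $F$ satisfying \eqref{eq:ell}, such that \eqref{eq:ext} has a unique solution $u$ and the stated properties hold.
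\begin{enumerate}[\rm(a)]
\item For any $n\ge2$ and $g\equiv1$: $F$ is convex and homogeneous, and $u$ is not quasi-concave.
\item For any $n\ge3$ and a suitable nondecreasing Lipschitz $g\ge1$: $F$ is convex, homogeneous and rotation invariant, and $\Omega$ is not convex.
\item For any $n\ge2$ and $g\equiv1$: $F$ is concave, and $u$ is not quasi-concave.
\end{enumerate}
\end{theorem}

Our last result concerns the interior problem in a convex body $K$, for $0\le u\in C(K)$:
\begin{equation}\label{eq:int}
\begin{cases}
\Delta u=g(u)&\text{in }\{u>0\}\cap K^{\mathrm o},\\
u=1&\text{on }\p K,\\
|\D u|=0&\text{on }\p\{u>0\}\cap K^{\mathrm o}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:int}
For every $n\ge2$ there are a convex body $K\subset\R^n$ and a positive nondecreasing $g\in C^\infty([0,\infty))$ such that \eqref{eq:int} has exactly one solution $u$, the set $\{u=0\}$ has interior points, and $\{u<3/4\}$ is not convex.
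\end{theorem}

\begin{remark}
Such a $g$ satisfies \eqref{eq:JS}, so \cite[Conjecture 2]{JS} is false. Semilinear equations in convex domains having a solution with a nonconvex level set were found in \cite{HNS,Zhang}. Those examples have no free boundary and concern a selected solution, whereas the conjecture asks only for one solution with convex level sets. For positive results on the set $\{u=0\}$ in the plane, see \cite{FriPhi}.
\end{remark}

\subsection{Notation}
We write $d_K=\dist(\cdot,K)$ and $p'=p/(p-1)$. Where $\D u\ne0$, both operators have the form
\[
Lu=|\D u|^{p-2}F_\nu(D^2u),\qquad\nu=\D u/|\D u|,
\]
with $F_\nu=F$ or $F_\nu(M)=\tr M+(p-2)M\nu\cdot\nu$. The latter satisfies \eqref{eq:ell} and \eqref{eq:hom} with $\{\la,\Lambda\}=\{1,p-1\}$. For $\xi=|\xi|\nu$ we set
\[
N(\xi)=|\xi|\,F_\nu(\nu\otimes\nu)^{1/p},\qquad\text{so that}\quad\la^{1/p}|\xi|\le N(\xi)\le\Lambda^{1/p}|\xi|.
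\]
We use the barriers $\beta_{z,R}(x)=|x-z|^{-n\Lambda/\la}-R^{-n\Lambda/\la}$, for which $\cM^-(D^2\beta_{z,R})>0$ away from $z$. The known results (A1)--(A5) quoted below are stated in Appendix~\ref{app:known}.

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:half}}

We treat the two problems together. In this section $g$ is extended by $g(1)$ to $[1,\infty)$.

\subsection{A change of unknown}
For $0<\eta<1$ let
\[
\Phi_\eta(s)=\int_\eta^s\Big(p\int_\eta^tg\Big)^{-1/p}dt\quad\text{if }s\ge\eta,\qquad\Phi_\eta(s)=0\quad\text{if }s<\eta.
\]
This is finite because $g(\eta)>0$ and $p>1$. If $G(1)<\infty$ and $E>0$, let
\[
\Phi^E(s)=\int_0^s\big(pG(t)+pE\big)^{-1/p}dt.
\]
Under \eqref{eq:G} we allow $E=0$ and write $\Phi=\Phi^0$. The inverse $\phi$ of any of these functions satisfies $(\phi')^{p-2}\phi''=g(\phi)$ on $(0,\infty)$. Since $D^2\phi(\psi)=\phi''\D\psi\otimes\D\psi+\phi'D^2\psi$, at points where $\psi>0$ and $\D\psi\neq0$ we have
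\begin{equation}\label{eq:chain}
\begin{aligned}
L\phi(\psi)&\le N(\D\psi)^p\,g(\phi(\psi))&&\text{if }\cM^+(D^2\psi)\le0,\\
L\phi(\psi)&\ge N(\D\psi)^p\,g(\phi(\psi))&&\text{if }\cM^-(D^2\psi)\ge0.
\end{aligned}
\end{equation}

We first choose good values of $\eta$ by averaging. A similar averaging is used for the Keller--Osserman condition in \cite{DDGR}.

\begin{lemma}\label{lem:eta}
If \eqref{eq:G} holds, then $\Phi_{\eta_j}\to\Phi$ uniformly on $[0,1]$ along some sequence $\eta_j\to0$. If $G(1)=\infty$, then $\Phi_{\eta_j}(1)\to0$ along some sequence $\eta_j\to0$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:G} and put $f_E=(G-E)^{-1/p}\chi_{\{G>E\}}$ on $(0,1)$. Then
\[
\frac1m\int_0^mf_E\,dE=\frac{p'}m\Big(G^{1/p'}-(G-m)_+^{1/p'}\Big)\le p'f_0,
\]
and the left side tends to $f_0$ pointwise as $m\to0$. By dominated convergence and Fubini's theorem, there are $E_j\searrow0$ with $\limsup\|f_{E_j}\|_{L^1}\le\|f_0\|_{L^1}$. As $f_{E_j}\to f_0$ pointwise, the convergence holds in $L^1$. Now define $\eta_j$ by $G(\eta_j)=E_j$.

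If $G(1)=\infty$, then $\Gamma(t)=\int_t^1g$ maps $(0,1)$ onto $(0,\infty)$. For each $t$, the average of $(E-\Gamma(t))^{-1/p}\chi_{\{E>\Gamma(t)\}}$ over $E\in(j,2j)$ is at most $p'j^{-1/p}$. Hence there is $\eta_j$ with $\Gamma(\eta_j)\in(j,2j)$ and $\Phi_{\eta_j}(1)\le p'j^{-1/p}$.
\end{proof}

In the next two lemmas, $u$ is continuous near $x^0$, has values in $[0,1]$, and is $C^1$ where it is positive. The function $\psi$ is $C^2$ near $x^0$.

\begin{lemma}\label{lem:sub}
Let $Lu\ge g(u)$ in $\{u>0\}$ and $0<N(\D\psi(x^0))<1$.
\begin{enumerate}[\rm(a)]
\item If $\cM^+(D^2\psi(x^0))\le0$, then $x^0$ is not a local maximum point of $\Phi_\eta(u)-\psi$ relative to $\{u\ge\eta\}$.
\item If \eqref{eq:G} holds and $\cM^+(D^2\psi(x^0))<0$, then $x^0$ is not a local maximum point of $\Phi(u)-\psi$ relative to $\overline{\{u>0\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose it is, and add a constant to $\psi$ so that the maximum is $0$. If $u(x^0)>\eta$, then $\Phi_\eta^{-1}(\psi)$ touches $u$ from above, contrary to \eqref{eq:chain}. If $u(x^0)=\eta$, then $u<\eta$ in $\{\psi<0\}$ near $x^0$, so $\D u(x^0)\ne0$ by Hopf's lemma. On the other hand, $\Phi_\eta(u)\le\psi_+$, and $\Phi_\eta(s)/(s-\eta)\to\infty$ as $s\searrow\eta$. Thus $(u-\eta)_+=o(|x-x^0|)$, a contradiction.

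(b) Suppose it is. Adding $|x-x^0|^4$ to $\psi$ makes the maximum strict. The sets $\{u\ge\eta_j\}$ exhaust $\{u>0\}$. So by Lemma~\ref{lem:eta}, $\Phi_{\eta_j}(u)-\psi$ has local maxima relative to $\{u\ge\eta_j\}$ at points converging to $x^0$. This contradicts (a).
\end{proof}

\begin{lemma}\label{lem:super}
Let $G(1)<\infty$ and $\sigma>0$. Let $Lu\le\sigma^pg(u)$ in $\{u>0\}$, and $\D u=0$ at each zero of $u$. If $N(\D\psi(x^0))>\sigma$ and $\cM^-(D^2\psi(x^0))>0$, then $x^0$ is not a local minimum point of $\Phi^E(u)-\psi$ for any $E>0$. Under \eqref{eq:G} the same holds for $E=0$.
\end{lemma}

\begin{proof}
Suppose it is, and let $E>0$. If $u(x^0)=0$, then $\Phi^E(u)$ has zero gradient at $x^0$, while $\psi$ does not. If $u(x^0)>0$, then $(\Phi^E)^{-1}(\psi+c)$ touches $u$ from below for some $c$, contrary to \eqref{eq:chain}. For $E=0$, make the minimum strict and use that $\Phi^E\to\Phi$ uniformly on $[0,1]$.
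\end{proof}

\subsection{Necessity of \eqref{eq:G}}\label{sub:nec}
Let $u$ solve \eqref{eq:ext} with any compact $K$, or \eqref{eq:half} with $K\in\tA$. For $0<|\xi|<\Lambda^{-1/p}$, the upper semicontinuous function $\Phi_\eta(u)+\xi\cdot x$ attains its maximum over the compact set $\{u\ge\eta\}$. By Lemma~\ref{lem:sub}(a) it does so on $K$. Therefore
\begin{equation}\label{eq:supp}
\dist(x,\conv K)\le\Lambda^{1/p}\Phi_\eta(1)\qquad\text{whenever }u(x)\ge\eta.
\end{equation}
The free boundary condition was not used here. If $G(1)=\infty$, then Lemma~\ref{lem:eta} gives $\Omega\subset\conv K$. This is impossible, since $\Omega$ is a neighborhood of $K$ in \eqref{eq:ext} and meets $\R^n_+$ in \eqref{eq:half}. So $G(1)<\infty$.

Next take $x^0\in\p\Omega\cap D$, and then $z\in\Omega$ and $R$ with $x^0\in B_R(z)\Subset D$. There are $c,\rho>0$ such that $u\ge c$ on $\overline{B_\rho(z)}$. Fix $A$ so large that $\psi=A\beta_{z,R}$ satisfies $N(\D\psi)>1$ in $B_R(z)\setminus\{z\}$. The function $\Phi^E(u)-\psi$ is negative at $x^0$ and nonnegative on $\p B_R(z)$. By Lemma~\ref{lem:super} it is negative somewhere on $\p B_\rho(z)$. Hence $\Phi^E(c)$ stays bounded as $E\to0$, which proves \eqref{eq:G}.

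\subsection{Existence}\label{sub:ex}
Assume \eqref{eq:G}. We need a Harnack inequality which depends on $g$ only through $G$.

\begin{lemma}\label{lem:harnack}
Let $u\in C^1(B_{4r}(x^0))$, $0\le u\le m\le1$ and $Lu\ge0$. Suppose $Lu\le g(u)$ in $\{u>0\}$. Then, with $C=C(n,p,\la,\Lambda)$,
\[
\sup_{B_r(x^0)}u\le C\Big(\inf_{B_r(x^0)}u+rG(m)^{1/p}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $E=G(m)$ and $V=(2pE)^{1/p}\Phi^E(u)$, so that $u\le V\le2u$. By Lemma~\ref{lem:super}, $\cM^-(D^2V)\le0$ in the viscosity sense where $|\D V|>\gamma:=(2pE/\la)^{1/p}$. We apply (A5) to
\[
x\mapsto V(x^0+2rx)\Big/\Big(\inf_{B_r(x^0)}V+4r\gamma/\e_0\Big).
\]
It shows that the $L^{\e_1/2}$ mean of $u$ over $B_{2r}(x^0)$ is at most $C(\inf_{B_r(x^0)}u+r\gamma)$. The lemma now follows from (A4).
\end{proof}

\begin{proof}[Proof of existence]
\emph{Step 1.} Let $g_j(t)=\min\{g(t),jt\}$ for $t>0$, and $g_j(t)=0$ for $t\le0$. These functions are bounded and continuous, and for each $\eta>0$ they equal $g$ on $[\eta,1]$ when $j$ is large. Fix $R>\max_K|x|+\Lambda^{1/p}\Phi(1)$.

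For \eqref{eq:ext}, let $K_j\subset B_R$ be smooth compact neighborhoods of $K$ shrinking to $K$. Put $D_j=B_R\setminus K_j$, with boundary data $1$ on $\p K_j$ and $0$ on $\p B_R$. For \eqref{eq:half}, put $D_j=B_R\cap\R^n_+$, with boundary data $(1-jd_K)_+$. By (A1) and Schauder's fixed point theorem, $Lu_j=g_j(u_j)$ has a solution in $D_j$ with these data. The maximum principle gives $0\le u_j\le1$. For \eqref{eq:ext} we set $u_j=1$ on $K_j$.

The sequence $u_j$ is equicontinuous at each $x^0\in D\cap B_R$. Indeed, fix a small $r$. If $\inf_{B_r(x^0)}u_j\le r$, then $u_j\le Cr$ in $B_r(x^0)$ by Lemma~\ref{lem:harnack}. Otherwise $0\le Lu_j\le\max_{[r,1]}g$ in that ball, and the interior estimate in (A1) applies.

\medskip\noindent\emph{Step 2.} We turn to the boundary values. On $\p B_R$, and for \eqref{eq:half} on $\{x_n=0\}\setminus K$, equicontinuity follows from $Lu_j\ge0$ and the barriers $-A\beta_{z,\rho}$ of exterior tangent balls.

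Now let $x^0\in K$. For \eqref{eq:half} we take $x^0\in K^{\mathrm o}$ and intersect all balls with $\R^n_+$. Put
\[
Y=\Phi^1(1)-\Phi^1(u_j),\qquad\omega(r)=\sup_{B_r(x^0)}Y,\qquad Z=\omega(4r)-Y.
\]
We claim that for small $r$, with constants independent of $j$,
\begin{equation}\label{eq:osc}
\omega(r)\le\max\{(1-c)\,\omega(4r),\,Cr\}.
\end{equation}
We may assume $\omega(4r)\ge Cr$. We have $Z\ge0$ in $B_{4r}(x^0)$, and $Z=\omega(4r)$ on $\{u_j=1\}$. The set $K\cap B_r(x^0)$ contains an $(n-1)$-dimensional disc of radius $\rho=c_Kr$, with some center $x^1$ and unit normal $\nu$. For \eqref{eq:half} we choose $x^1=x^0$ and $\nu=e_n$.

Let $z=x^1-\rho\nu$, and let $\psi$ be the multiple of $\beta_{z,\sqrt2\rho}$ which equals $\omega(4r)$ on $\p B_\rho(z)$. For large $C$ we have $N(\D\psi)>1$ in the cap $B_{\sqrt2\rho}(z)\cap\{(x-x^1)\cdot\nu>0\}$, and $Z\ge\psi$ on its boundary. A negative minimum of $Z-\psi$ in the cap would lie in $\{u_j<1\}$, which Lemma~\ref{lem:super} forbids. So $Z\ge c\,\omega(4r)$ in the half ball $B_{\rho/4}(x^1)\cap\{(x-x^1)\cdot\nu>0\}$.

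For \eqref{eq:half} the disc can be taken with $\rho=4r$, and this is already \eqref{eq:osc}. For \eqref{eq:ext}, put $z'=x^1+\rho\nu/8$, and compare $Z$ in the same way with a multiple of $\beta_{z',5r/2}$ in $B_{5r/2}(z')\setminus B_{\rho/8}(z')$. This gives $Z\ge c\,\omega(4r)$ in $B_r(x^0)$, and \eqref{eq:osc} is proved. By iteration, it gives a H\"older modulus at $x^0$ which is independent of $j$.

\medskip\noindent\emph{Step 3.} Let $u$ be the limit of a subsequence in $D\cap B_R$, extended by $1$ on $K$ and by $0$ elsewhere. It has the required continuity, and $Lu=g(u)$ in $\{u>0\}\setminus K$. Hence \eqref{eq:supp} applies, and Lemma~\ref{lem:eta} gives $\overline\Omega\subset B_R$. Finally, let $x^0\in\p\Omega\cap D$. Passing to the limit in Lemma~\ref{lem:harnack}, we find
\[
\sup_{B_r(x^0)}u\le Cr\,G\Big(\sup_{B_{4r}(x^0)}u\Big)^{1/p}=o(r).
\]
This is the free boundary condition.
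\end{proof}

\subsection{Uniqueness and quasi-concavity}
Both properties follow from one inequality. We write $\bar x$ for the arithmetic mean of $x^1,\dots,x^k$.

\begin{proposition}\label{prop:comp}
Consider \eqref{eq:ext} with $K$ star-shaped with respect to $0$, or \eqref{eq:half} with $K\in\tA$ and $0\in K^{\mathrm o}$. Let $u$ and $v$ be solutions with right-hand sides $g$ and $\tilde g$ satisfying \eqref{eq:g}, where $\tilde g\le\kappa^pg$ and $\kappa\ge1$. Let $k\in\{1,2\}$. If $k=2$, assume also that $K$ is convex, $g$ is smooth on $(0,1)$, and the operators $F_\nu$ are concave. Then
\[
\min_{1\le i\le k}u(x^i)\le v(t\bar x)\qquad\text{for all }x^1,\dots,x^k\in\R^n\text{ and }0<t<1/\kappa.
\]
\end{proposition}

\begin{proof}
By Subsection~\ref{sub:nec}, $g$ satisfies \eqref{eq:G}. By (A3), and since $g>0$, $u$ has no positive local maximum off $K$. In particular $u<1$ off $K$.

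\medskip\noindent\emph{Step 1.} We first modify $v$ so that it exceeds $1$ near $K$. Fix $t_1$ and $\sigma$ with $0<t_1\kappa<\sigma<1$. Below, $t$ ranges over $(0,t_1]$. Let $H=\R^n$ for \eqref{eq:ext} and $H=\R^n_+$ for \eqref{eq:half}. Then $v(ty)\to1$, uniformly in $t$, as $d_K(y)\to0$ with $y\in H$. Choose $\rho>0$, and then $C_0>0$, such that
\begin{equation}\label{eq:rho}
\begin{aligned}
v(ty)&>\tfrac12&&\text{if }y\in H\text{ and }d_K(y)\le3\rho,\\
|\D u|&\le C_0&&\text{on the compact set }\{u\ge\tfrac14,\ d_K\ge\rho\}.
\end{aligned}
\end{equation}
Fix a convex $\zeta\in C^2([0,1])$ with $\zeta=0$ on $[0,\frac14]$, $\zeta''=0$ on $[\frac12,1]$ and $\zeta(1)=1$. For small $\e>0$ let $\theta(s)=s+\e\zeta(s)$. Take any $\tau\in(0,\rho)$ so small that
\begin{equation}\label{eq:tau}
\theta(v(ty))>1\quad\text{if }y\in H\text{ and }d_K(y)\le2\tau.
\end{equation}
Put $v_t(y)=v(t(y+\tau e_n))$ and $V_t=\theta(v_t)$. In $\{0<v_t<1\}$ the chain rule gives
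\[
LV_t\le\theta'(v_t)^{p-1}(t_1\kappa)^pg(v_t)+\Lambda\e\zeta''(v_t)|\D V_t|^p.
\]
The function $g$ is positive and uniformly continuous on $[\frac14,2]$. So if $\e$ is small, independently of $t$ and $\tau$, then
\begin{equation}\label{eq:Vsuper}
LV_t\le\sigma^pg(V_t)
\end{equation}
near each point of $\{0<v_t<1\}$ at which $v_t\notin[\frac14,\frac12]$ or $|\D V_t|\le2C_0$.

\medskip\noindent\emph{Step 2.} Define
\[
\de(t)=\inf\big\{|\bar x-y|:\ \min_iu(x^i)>V_t(y)\big\}.
\]
Then $t\de(t)=\inf\{|t(\bar x+\tau e_n)-y|:\min_iu(x^i)>\theta(v(y))\}$. Since $\Omega$ is bounded, $\de$ is continuous. If $x^i\in\Omega$ and $|\bar x-y|<\tau$, then $y+\tau e_n$ lies in a fixed bounded subset of $H$, so $V_t(y)>1$ for small $t$. Thus $\de(t)\ge\tau$ for small $t$.

We shall show that $\de(t)$ never lies in $(0,\tau)$. It then follows that $\de(t_1)\ge\tau$, and so $\min_iu(x^i)\le v(t_1(\bar x+\tau e_n))+\e$. As $v$ is upper semicontinuous, the proposition follows by letting $\tau\to0$ and then $\e\to0$.

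Suppose that $\de=\de(t)\in(0,\tau)$, and write $V=V_t$. From now on $(x^1,\dots,x^k,y^0)$ denotes the limit of a minimizing sequence. Then $x^i\in\overline\Omega$ and $\bar x-y^0=\de e$ with $|e|=1$. The function $V$ is continuous in $B_\tau(\bar x)$, and therefore
\begin{equation}\label{eq:order}
\min_iu(X^i)\le V(y)\qquad\text{if }y\in B_\tau(\bar x)\text{ and }|\bar X-y|\le\de.
\end{equation}
Put $s=V(y^0)$. We have
\begin{equation}\label{eq:balls}
u(x^i)\ge s,\qquad V>0\ \text{ in }B_\de(\bar x),\qquad u\le s\ \text{ in }B_\de(x^i-\de e).
\end{equation}
The first statement holds by upper semicontinuity, and the second by \eqref{eq:order}. For the third, replace the $i$th entry of the minimizing sequence by a point $X\in B_\de(x^i-\de e)$. The distance then drops below $\de$, so $u(X)>s$ is impossible.

Let $I=\{i:x^i\notin K\}$. If $I$ were empty, then $\bar x\in K$, and \eqref{eq:tau} would give $s>1$. So $I\ne\emptyset$. For $i\in I$, \eqref{eq:balls} and continuity give $u(x^i)=s<1$.

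\medskip\noindent\emph{Step 3.} We rule out $s=0$. Put $r=\de/2$ and $z^i=x^i-re$, so that $\bar z=y^0+re$. Choose $b>0$ with $\sigma<N(be)<1$, and $A>2n\Lambda/(\la r)$. For small $h>0$ let
\[
\gamma_\pm(d)=bh\,\frac{\exp(\pm Ad)-1}{\exp(\pm Ah)-1}.
\]
Then $\gamma_\pm(0)=0$, $\gamma_\pm(h)=bh$ and $\gamma_\pm''=\pm A\gamma_\pm'$. Also $\gamma_\pm'\to b$ uniformly on $[-h,h]$ as $h\to0$. We claim that, for small $h$,
\begin{equation}\label{eq:growth}
\max_{\overline{B_{r+h}(z^i)}}\Phi(u)>bh\quad(1\le i\le k),\qquad\min_{\overline{B_{r-h}(\bar z)}}\Phi(V)<bh.
\end{equation}
This contradicts \eqref{eq:order}, because points $X^i$ and $y$ of these balls satisfy $|\bar X-y|\le2r=\de$.

The first inequality is clear if $x^i\in K$. Suppose that it fails for some $i\in I$, and let $\psi=\gamma_-(|x-z^i|-r)$. Then $\Phi(u)-\psi$ vanishes at $x^i$ and is nonpositive on $\p B_{r+h}(z^i)$. So its maximum over $\overline\Omega\cap\overline{B_{r+h}(z^i)}$ is attained in the open ball. By \eqref{eq:balls}, this compact set misses $B_r(z^i)$ and shrinks to $\{x^i\}$ as $h\to0$. At the maximum point, therefore, $\D\psi$ is close to $be$, and $\cM^+(D^2\psi)<0$ by the choice of $A$. This contradicts Lemma~\ref{lem:sub}(b).

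Suppose that the second inequality fails, and let $\psi=\gamma_+(r-|y-\bar z|)$. Then $\Phi(V)-\psi$ vanishes at $y^0$ and is nonnegative on the boundary of the annulus $\{r-h<|y-\bar z|<r+h\}$. So it has a nonpositive minimum at a point $y$ of the annulus. There $\psi(y)\ge0$, so $y\in\overline{B_r(\bar z)}$, and $\Phi(V(y))\le bh$. By \eqref{eq:balls}, $y^0$ is the only zero of $V$ in $\overline{B_r(\bar z)}$. Hence $y\to y^0$ as $h\to0$. Thus $\D\psi(y)$ is close to $be$, and $\cM^-(D^2\psi(y))>0$. Near $y^0$ we have $V=v_t$, which satisfies \eqref{eq:Vsuper} where it is positive and has zero gradient at its zeros. This contradicts Lemma~\ref{lem:super}, and \eqref{eq:growth} is proved.

\medskip\noindent\emph{Step 4.} It remains to rule out $0<s<1$. For $i\in I$, \eqref{eq:balls} and Hopf's lemma give $\D u(x^i)=e/q_i$ with $q_i>0$. For small $\xi\perp e$ and $l$ near $s$, define $f_i$ implicitly by
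\[
u\big(x^i+\xi+f_i(\xi,l)e\big)=l,\qquad f_i(0,s)=0.
\]
For $i\notin I$ put $f_i\equiv0$ and $q_i=0$. Let $q=\frac1k\sum q_i$ and $\mu_i=q_i/q$. Define $f$, and then $\varphi$ near $y^0$, by
\[
f(\xi,l)=\frac1k\sum_if_i(\mu_i\xi,l),\qquad\varphi\big(y^0+\xi+f(\xi,l)e\big)=l.
\]
Apply \eqref{eq:order} to $X^i=x^i+\mu_i\xi+f_i(\mu_i\xi,l)e$, noting that $u(X^i)\ge l$ and $\frac1k\sum\mu_i=1$. It shows that $\varphi$ touches $V$ from below at $y^0$. In particular $\D V(y^0)=e/q$.

If $v_t(y^0)\in[\frac14,\frac12]$, then \eqref{eq:rho} gives $d_K(\bar x)>\rho$. Hence $d_K(x^i)>\rho$ for some $i$, because $d_K$ is convex when $k=2$. For this $i$ we have $q_i\ge1/C_0$, and so $|\D V(y^0)|\le2C_0$. Thus \eqref{eq:Vsuper} holds near $y^0$ in all cases.

Let $k=1$. Then $\varphi=u(\cdot+\de e)$, and there are constants $c_1>c_2$ such that $L\varphi\ge c_1$ and $LV\le c_2$ near $y^0$. If $L=F$, this contradicts the comparison principle for $V$ and $\varphi-c|y-y^0|^2$, with $c>0$ small. If $L=\Delta_p$, the two gradients are continuous and close to $e/q\ne0$. So $V-\varphi\ge0$ satisfies a uniformly elliptic inequality $\ddiv(a(y)\D(V-\varphi))\le c_2-c_1<0$, and it vanishes at $y^0$. This contradicts the strong minimum principle.

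Let $k=2$. By (A2), $u$ is $C^2$ near $x^i$ for $i\in I$, so $\varphi$ is $C^2$. We write $M[w]=Mw\cdot w$, and differentiate the defining identities twice at $(0,s)$ in a direction $(\xi,\alpha)$. This gives
\[
D^2f_i[(\xi,\alpha)]=-q_iD^2u(x^i)[\xi+q_i\alpha e],\qquad D^2f[(\xi,\alpha)]=-qD^2\varphi(y^0)[\xi+q\alpha e].
\]
Since $\mu_i\xi+q_i\alpha e=\mu_i(\xi+q\alpha e)$, it follows that
\[
D^2\varphi(y^0)=\frac12\sum_{i\in I}\mu_i^3D^2u(x^i).
\]
Now $F_e(D^2u(x^i))=q_i^{p-2}g(s)$. The operator $F_e$ is superadditive, being concave and homogeneous. By Jensen's inequality,
\[
L\varphi(y^0)=q^{2-p}F_e(D^2\varphi(y^0))\ge\frac{\mu_1^{p+1}+\mu_2^{p+1}}2\,g(s)\ge g(s).
\]
This contradicts \eqref{eq:Vsuper}.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{thm:main} and \ref{thm:half}]
Translate $K$ as in Proposition~\ref{prop:comp}. If $u$ and $v$ are two solutions, take $k=\kappa=1$ and let $t\to1$. Upper semicontinuity gives $u\le v$, and uniqueness follows.

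For quasi-concavity, let $\kappa>1$ and choose $\hat g\in C^\infty((0,1])$ with $\kappa^{-p}g\le\hat g\le g$. It satisfies \eqref{eq:G}, so there is a corresponding solution $\hat u$. The case $k=1$ gives $u\le\hat u$. The case $k=2$, applied to the pair $(\hat u,u)$, then gives
\[
\min\{u(x^1),u(x^2)\}\le\min\{\hat u(x^1),\hat u(x^2)\}\le u(t\bar x),\qquad t<1/\kappa.
\]
Let $\kappa\to1$ and $t\to1$. The closed sets $\{u\ge l\}$ are then midpoint convex, and hence convex.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}

By Subsection~\ref{sub:nec}, \eqref{eq:G} holds. By Proposition~\ref{prop:comp} with $k=1$ and $v=u$, the set $\Omega$ is star-shaped with respect to every point of $K$. Suppose that it is not convex. After a translation, $0\notin\Omega$ lies on a segment with endpoints $x^1,x^2\in\Omega$. By star-shapedness, the line through these points misses $K$. So there is a linear function $\ell$ with
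\[
\ell(x^1)=\ell(x^2)=0,\qquad\ell>0\text{ on }K,\qquad N(\D\ell)=1.
\]
Put $f=\Phi(u)-\ell$ and $U=\Omega\cap\{f>0\}$. Then $x^1,x^2\in U$ and $f(0)=0$.

\medskip\noindent\emph{Step 1.} We show that $U$ is connected. Let $U'$ be a component of $U$, and let $x^*$ maximize $\Phi(u)-\psi$ over $\overline{U'}$, where $\psi=(1-\e)\ell-\e^2|x|^2$. For small $\e$ we have $f(x^*)>0$ and $0<N(\D\psi(x^*))<1$. In a small ball $B$ about $x^*$, the set $U'\cap B$ is a union of components of $\Omega\cap B$, so $u\chi_{U'}$ is continuous in $B$. Lemma~\ref{lem:sub}(b), applied to this function, forces $x^*\in K$. Then $x^*\in U$, and hence $x^*\in U'$. Thus every component of $U$ meets the set $U\cap K=K\cap\{\ell<\Phi(1)\}$, which is convex.

\medskip\noindent\emph{Step 2.} We show that $f$ satisfies the minimum principle in every bounded open set $O$. Let $\psi=(1+\e)\ell+\e^2|x|^2$ with $\e$ small. By Lemma~\ref{lem:super}, $\Phi(u)-\psi$ has no local minimum in $O\setminus K$. It has none in $O\cap K$ either, since there $\Phi(u)$ is maximal and $\D\psi\ne0$. Now let $\e\to0$.

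\medskip\noindent\emph{Step 3.} Fix $z\in K$. By star-shapedness, the ray $\{-tz:t\ge0\}$ misses $\Omega$. Join $x^1$ to $x^2$ by a path in $U$, and return along the polygonal line with vertices $x^2$, $x^2-z$, $x^1-z$, $x^1$. On this polygonal line $\ell<0$, except at its ends. So $f>0$ on the whole closed path. The path meets the ray only at $-z$, where it crosses transversally. Hence $0$ lies in a bounded component of its complement, and Step 2 gives $f(0)>0$. This contradiction proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:sharp}}

In all three examples $g$ is nondecreasing, so existence, uniqueness and comparison are provided by Appendix~\ref{app:mono}.

\subsection{A convex operator}
To prove (a), let $g\equiv1$ and
\[
F(M)=\max\big\{\tfrac23(\tr M+M_{12}),\ 2(\tr M-M_{12})\big\}.
\]
Then $F(D^2u)=1$ is equivalent to
\begin{equation}\label{eq:kink}
\Delta u+\big|\p_{x_1x_2}u-\tfrac12\big|=1.
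\end{equation}
It suffices to treat $n=2$ and $K=[-1,1]\times[-2,0]$. Higher dimensions then follow from Lemma~\ref{lem:cyl}, applied to $K\times[-j,j]^{n-2}$.

We write points as $(x,y)$ and suppose that $u$ is quasi-concave. By (A2) and (A3), $u$ is $C^2$ up to the open upper side of $K$, and $P(x)=-u_y(x,0)$ is a positive $C^1$ function on $(-1,1)$. The functions $\e^{-1}\max\{y:u(x,y)\ge1-\e\}$ are concave in $x$ and tend to $1/P$ as $\e\to0$. So $1/P$ is concave.

\medskip\noindent\emph{Step 1.} We claim that $P(x)\to\infty$ as $x\to\pm1$. At either upper corner use polar coordinates $(r,\vartheta)$, with $\vartheta\in[0,3\pi/2]$ measured from the upper side. The function $h=1+\sin\vartheta-\cos\vartheta$ vanishes at the two ends of this interval and is positive in between. It satisfies $h'(0)=1$ and $h''+h=1$. So $D^2(rh)$ has eigenvalues $0$ and $1/r$. By continuity and homogeneity, $\cM^-(D^2(r^\gamma h))>0$ for some $\gamma\in(0,1)$.

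We have $\cM^-(D^2(1-u))\le0$, and $1-u\ge ch$ on a small circular arc by Hopf's lemma. Hence $1-u\ge cr^\gamma h$ near the corner, and $P\ge cr^{\gamma-1}$.

\medskip\noindent\emph{Step 2.} By Step 1, $P'$ takes every real value. Translate horizontally so that $P'(0)=-\frac12$. Since $1/P$ lies below its tangent at $0$, there is $c>0$ such that
\begin{equation}\label{eq:P}
P(x)\ge P(0)-\tfrac12x+cx^2\qquad\text{for small }|x|.
\end{equation}
The function
\[
Q=4|x|^3y+6x^2y^2-y^4
\]
is $C^2$. For $y\ge0$ it satisfies $\Delta Q=12x^2+24|x|y=|Q_{xy}|$ and $Q_{xx}\ge12y^2$. Put $T=1-P(0)y+\frac12xy+\frac12y^2$. For all $A,B>0$, the function $T-AQ-By$ solves \eqref{eq:kink} in $\{y>0\}$. Hence
\[
W=u-T+AQ+By
\]
satisfies the maximum and minimum principles in subdomains of a small rectangle $\mathcal R=(-r,r)\times(0,r)$. It vanishes on the bottom side.

On the vertical sides, $Q\ge3r^3y$ and $|u-T|\le Cy$. Fix $A$ so large that, for every $B>0$, $W$ is positive on the vertical sides (for $y>0$) and convex along the top side. By \eqref{eq:P}, $W_y(x,0)\le-cx^2+4A|x|^3+B$ for small $|x|$, with equality at $x=0$. So we can choose $b\in(0,r)$, and then $B>0$, such that
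\[
W_y(\pm b,0)<0<W_y(0,0).
\]

By the minimum principle, the closure of each component of $\{W<0\}\cap\mathcal R$ contains a point of the top side where $W<0$. The points of the top side where $W<0$ form an interval. Therefore $(-b,0)$ and $(b,0)$ are joined by a simple arc in $\overline{\mathcal R}$ on which $W<0$, except at its ends. Together with $[-b,b]\times\{0\}$, this arc bounds a region in which $W\le0$ by the maximum principle. The region contains $(0,y)$ for small $y>0$. This contradicts $W_y(0,0)>0$, and (a) is proved.

\subsection{A nonconvex free boundary}
To prove (b), let $R_0=4^{2/3}$, $t_0=(R_0^2-5)/2\in(0,1)$, and
\[
F(M)=\la_{\max}(M)+\max\big\{\tr M,\tfrac12\tr M\big\},\qquad g(t)=\exp\big(2(t-t_0)_+\big).
\]
For a convex decreasing function of $r=(x_1^2+x_2^2)^{1/2}$, the equation $F(D^2u)=g(u)$ reads
\begin{equation}\label{eq:ode}
u''=\min\Big\{\frac12\Big(g(u)-\frac{u'}r\Big),\ \frac13\Big(2g(u)-\frac{u'}r\Big)\Big\}.
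\end{equation}
The first entry is the smaller one exactly when $-u'/r<g(u)$. Let $u_R$ solve \eqref{eq:ode} for $r\le R$, with $u_R(R)=u_R'(R)=0$. It is convex and decreasing. Put
\[
U_R(r)=\tfrac16r^2-\tfrac23R^{3/2}r^{1/2}+\tfrac12R^2,
\]
so that $2U_R''+U_R'/r=1$, $U_{R_0}(1)=t_0$ and $U_{R_0}'(1)=-1$. By substitution,
\[
u_{R_0}=U_{R_0}\ \text{ on }[1,R_0],\qquad u_{R_0}=t_0-\log r\ \text{ on }(0,1].
\]
Along this solution, the first entry in \eqref{eq:ode} is strictly smaller for $r>1$, and the two entries agree for $r\le1$.

For $R$ near $R_0$, define $a(R)$ by $u_R(a(R))=1$, and let $a_0=a(R_0)<1$. Then $u_R$ gives the solution of the planar problem for the disc of radius $a(R)$, and its positivity set is $B_R$. We claim that
\begin{equation}\label{eq:nonconv}
a(R_0+h)+a(R_0-h)<2a_0\qquad\text{for some small }h>0.
\end{equation}
The right side of \eqref{eq:ode} is locally Lipschitz. So along a sequence $h\searrow0$, the quotients $(u_{R_0\pm h}-u_{R_0})/h$ converge in $C^1_{\mathrm{loc}}((0,R_0))$ to functions $\psi_\pm$. For $r\ge1$ we have $\psi_\pm=\pm\p_RU_R|_{R=R_0}=\pm(R_0-\sqrt{R_0r})$. For $r<1$ we have $g'(u_{R_0})=2/r^2$, and hence
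\[
\psi_\pm''=\frac{\psi_\pm}{r^2}-\frac{\psi_\pm'}{2r}+\frac{\min\{0,\,2\psi_\pm+r\psi_\pm'\}}{6r^2}.
\]
At $r=1$, $2\psi_-+\psi_-'=\frac52\sqrt{R_0}-2R_0<0$. Thus $S=\psi_++\psi_-$ satisfies
\[
(r^{1/2}S')'\le r^{-3/2}S\ \text{ on }(0,1),\qquad S(1)=S'(1)=0,\qquad S''(1-)<0.
\]
So $S<0<S'$ just to the left of $1$, and the differential inequality preserves these signs as $r$ decreases. Since $a(R_0\pm h)=a_0+ha_0\psi_\pm(a_0)+o(h)$, we obtain \eqref{eq:nonconv}.

Let $a_\pm=a(R_0\pm h)$ and $\bar a=(a_++a_-)/2$. By continuity, $\bar a=a(\bar R)$ for some $\bar R$ near $R_0$. As $\bar a<a_0$, comparison gives $\bar R<R_0$. Fix $R'\in(\bar R,R_0)$, and let $K_j$ be given by \eqref{eq:Kj} with $m=2$ and $T=2$. By Lemma~\ref{lem:cyl}, for large $j$ the positivity set for $K_j$ contains the two points $(R'\pm h)e_1\pm je_n$, but not their midpoint $R'e_1$. This proves (b).

\subsection{A nonhomogeneous operator}
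To prove (c), let $g\equiv1$ and $K=[-1,1]^{n-1}\times[-2,0]$. Let $\underline u$ and $\overline u$ solve \eqref{eq:ext} with $L=\Delta$, for the ball $\overline{B_1(-e_n)}$ and for $K$, respectively. The function $\underline u$ is radial, and $|D^2\underline u|\le C_0$ in $\{0<\underline u<1\}$ for some $C_0>0$. Let $u_j$ be the solution for $K$ and the concave operator
\[
F_j(M)=\tr M+j\min\{M_{11}+C_0,\,0\}.
\]
We have $F_j\le\tr$, and $F_j(D^2\underline u)=1$ in $\{0<\underline u<1\}$. So $\underline u\le u_j\le\overline u$ by comparison.

Suppose that every $u_j$ is quasi-concave. Let $x_n>0$ and $\vartheta(x):=1-\max_{i<n}|x_i|>0$. Then $x$ is a convex combination of $x_ne_n/\vartheta(x)$ and a point of $K$. Hence $u_j(x)\ge\underline u(x_ne_n/\vartheta(x))$.

In $\R^n_+$ we have $\Delta u_j+j(\p_{x_1x_1}u_j+C_0)\ge0$ in the viscosity sense, and hence in distributions. So a weak-$*$ limit $u_\infty$ of a subsequence satisfies $\p_{x_1x_1}u_\infty\ge-C_0$. Thus, for $d\in(0,1)$,
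\[
2u_\infty(x)\le u_\infty(x-2de_1)+u_\infty(x+2de_1)+4C_0d^2\qquad\text{a.e. in }\R^n_+.
\]
We insert the continuous lower and upper bounds for $u_\infty$, and then take $x=(1-d)e_1+x_ne_n$. This gives
\[
2\underline u(x_ne_n/d)\le1+\overline u\big((1+d)e_1+x_ne_n\big)+4C_0d^2.
\]
Letting $x_n\to0$, we get $\overline u((1+d)e_1)\ge1-4C_0d^2$. This contradicts Hopf's lemma for $\overline u$ at the point $e_1$ of the half space $\{x_1\ge1\}$. So some $u_j$ is not quasi-concave.\qed

\section{Proof of Theorem~\ref{thm:int}}

Let $\omega$ be a smooth, bounded, nondecreasing function on $[0,\infty)$ which vanishes exactly on $[0,\frac12]$. Put $X(t)=\int_0^t\omega$ and $g=\e+\omega$. For $\mu\in(0,\frac12)$, consider the even solution of $u''=g(u)$ with $u(0)=\frac12-\mu$. It reaches the values $\frac34$ and $1$ at points $a-d$ and $a$, where
\[
a=\int_{\frac12-\mu}^1\frac{dt}{\sqrt{2\e(t-\frac12+\mu)+2X(t)}},\qquad
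d=\int_{\frac34}^1\frac{dt}{\sqrt{2\e(t-\frac12+\mu)+2X(t)}}.
\]
By uniqueness for the problem on $[-a,a]$, the map $\mu\mapsto a$ is injective. So $d$ is a continuous function of $a$ on an interval.

Let $d_\e$ be the value of the second integral at $\mu=0$. For fixed $\mu$, dominated convergence and Taylor's formula give, as $\e\to0$,
\[
\Big(\sqrt\e\,a,\ \frac{d-d_\e}\e\Big)\to\big(\sqrt{2\mu},\,-c\mu\big),\qquad c=\int_{3/4}^1(2X)^{-3/2}\,dt>0.
\]
The limit points lie on a strictly concave parabola. Using three values of $\mu$, we can therefore fix $\e>0$ such that $d$ is not a convex function of $a$. The half-width $\varrho(a)=a-d$ of $\{u<\frac34\}$ is then continuous and not concave. So there are $a_-<a_+$ such that, with $\bar a=(a_++a_-)/2$,
\[
2\varrho(\bar a)<\varrho(a_-)+\varrho(a_+).
\]

Choose $y_\pm\in(0,\varrho(a_\pm))$ with $y_++y_->2\varrho(\bar a)$. Let $K_j$ be given by \eqref{eq:Kj} with $m=1$, and let $u_j$ be the unique solution of \eqref{eq:int} in $K_j$. By Lemma~\ref{lem:cyl}, for large $j$ we have $u_j<\frac34$ at the two points $y_\pm e_1\pm je_n$, and $u_j>\frac34$ at their midpoint.

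Finally, if $T$ in \eqref{eq:Kj} is chosen large, then $K_j$ contains a ball of any prescribed radius for large $j$. If this radius is large enough, \eqref{eq:nondeg} shows that $u_j$ vanishes near the center of the ball.\qed

\appendix

\section{Known results}\label{app:known}

Here $L$ is $\Delta_p$ or an operator satisfying \eqref{eq:ell}. For (A1)--(A4) we refer to \cite{CafCab,CIL,SilSir} in the fully nonlinear case, and to \cite{GT,HKM,Tol,Vaz} for $\Delta_p$.

\begin{enumerate}
\item[(A1)] Let $f$ be bounded and continuous. The equation $Lu=f$ obeys the comparison principle in bounded open sets. It is uniquely solvable in bounded Lipschitz domains with Lipschitz data. The solution satisfies a H\"older estimate up to the boundary. It also satisfies an interior $C^{1,\alpha}$ estimate in terms of $\|u\|_\infty$ and $\|f\|_\infty$. Solutions are stable under locally uniform convergence of $u$ and $f$. By comparison, weak sub- and supersolutions for $\Delta_p$ satisfy the viscosity inequalities for test functions with nonzero gradient.
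\item[(A2)] Let $Lu=f$ with $f$ H\"older continuous. If $F$ is concave or convex, then $u$ is $C^2$ in the interior, and up to flat boundary pieces on which it is constant. If $L=\Delta_p$, then $u$ is $C^2$ where $\D u\ne0$.
\item[(A3)] Functions with $Lu\ge0$ obey the strong maximum principle and Hopf's lemma.
\item[(A4)] If $u\ge0$ and $Lu\ge0$ in $B_{2r}$, then $\sup_{B_r}u\le C_q\big(r^{-n}\int_{B_{2r}}u^q\big)^{1/q}$ for every $q>0$.
\item[(A5)] \cite[Theorem 5.1]{ImbSil} There are $\e_0,\e_1,C>0$, depending only on $n,\la,\Lambda$, with the following property. Let $V\ge0$ be continuous in $B_2$, with $\inf_{B_1}V\le1$. Suppose $\cM^-(D^2V)\le0$ in the viscosity sense wherever $|\D V|\ge\e_0$. Then $|\{V>t\}\cap B_1|\le Ct^{-\e_1}$ for all $t>0$.
\end{enumerate}

\section{Monotone right-hand sides and long convex bodies}\label{app:mono}

Let $F$ satisfy \eqref{eq:ell}, and let $g$ be continuous, positive and nondecreasing on $[0,1]$. We consider \eqref{eq:ext} with $L=F$, or \eqref{eq:int}, for a convex body $K$. These are ordinary obstacle problems, and we recall their basic properties.

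For small $c>0$, the function $u-c|x-x^0|^2$ has no local maximum where the equation holds. Therefore
\begin{equation}\label{eq:nondeg}
\sup_{B_r(x^0)}u\ge cr^2\qquad\text{if }u(x^0)>0\text{ and }B_r(x^0)\text{ lies in the domain of the problem}.
\end{equation}
A solution is obtained from the approximations $g_j$ of Subsection~\ref{sub:ex}. Indeed, the estimates in (A1) are now uniform in $j$, and \eqref{eq:nondeg} bounds the support.

Every solution is a viscosity solution of
\begin{equation}\label{eq:obst}
\min\{u,\ g(u)-F(D^2u)\}=0.
\end{equation}
Only the supersolution property at a zero of $u$, say at $0$, needs proof. If it fails, then some $\varphi=\frac12Mx\cdot x$ with $F(M)>g(0)$ touches $u$ strictly from below at $0$. Choose $e$ with $\varphi(e)>0$. For small $\e$, the function $u-\varphi(\cdot+\e e)$ has a negative local minimum at a point $x$ near $0$. The equation excludes $u(x)>0$. If $u(x)=0$, then $\D\varphi(x+\e e)=0$, so $\varphi(x+\e e)=0$, and the minimum is not negative.

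Continuous sub- and supersolutions $u,v$ of \eqref{eq:obst} obey the comparison principle in bounded domains. This follows from (A1), because $F(D^2u)\ge g(u)\ge g(v)\ge F(D^2v)$ in $\{u>v\}$. In particular the solution is unique.

Now write $x=(x',x'')\in\R^m\times\R^{n-m}$, with $1\le m<n$.

\begin{lemma}\label{lem:cyl}
Let $K'\subset\R^m$ be a convex body. Let $K_j\subset\{|x'|\le C\}$ be convex bodies converging to $K'\times\R^{n-m}$ locally in the Hausdorff sense. Let $u_j$ be the solution for $K_j$, and let $w$ be the solution for $K'$ and the operator $M'\mapsto F(M'\oplus0)$. Then $u_j(x)\to w(x')$ locally uniformly. If $w$ vanishes near $x'$, then $u_j(x)=0$ for large $j$.
\end{lemma}

\begin{proof}
In the interior problem, extend the solutions by $1$ outside their domains. On each unit ball the boundaries $\p K_j$ are Lipschitz for large $j$, with constants independent of the ball and of $j$. Also $0\le F(D^2u_j)\le g(1)$. So any subsequence has a further subsequence converging to a uniformly H\"older continuous function $u$, which solves \eqref{eq:obst} with $u=1$ on $\p K'\times\R^{n-m}$. In the exterior problem, $u=0$ for large $|x'|$ by \eqref{eq:nondeg}.

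By translation invariance, $\sup_{x''}u$ is a continuous subsolution, and $\inf_{x''}u$ a continuous supersolution, of the problem in $\R^m$. Comparison gives $\sup_{x''}u\le w\le\inf_{x''}u$. The last assertion follows from \eqref{eq:nondeg}.
\end{proof}

Given $a_\pm>0$ and $T>1$, put $\bar a=(a_++a_-)/2$, $b=(a_+-a_-)/2$, and
\begin{equation}\label{eq:Kj}
K_j=\big\{x:\ |x'|\le\bar a+bx_n/j,\ \ |x''|\le Tj\big\}.
\end{equation}
These are convex bodies. Lemma~\ref{lem:cyl} applies to $K_j$ and to the translates $K_j\mp je_n$, with $K'$ the ball of radius $\bar a$ and $a_\pm$, respectively.

\end{document}
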